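\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}

\title{Holographic Flavour Dynamics of the D0/D4 System at Order $\alpha'^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the order $\alpha'^2$ correction to the holographic free energy and fundamental condensate of the Berkooz--Douglas matrix model. The necessary D4--brane couplings are nonlinear in the dilaton and the Ramond--Ramond field. We obtain them from one loop on a wrapped M5--brane, with the usual identification of this loop with the disk-level action. For any bare mass the correction is an explicit convergent integral over the classical embedding. At zero mass it changes the free energy by the fraction $1.04\,\tilde T^{6/5}$, with $\tilde T=T/\lambda^{1/3}$, and the mass susceptibility by $0.152\,\tilde T^{6/5}$. The cancellation conjectured for the deconfined phase is therefore present but incomplete. We also derive the large mass condensate directly from the matrix model, at any temperature, and reproduce the coefficient predicted by the probe brane in the confined phase.
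\end{abstract}

\section{Introduction}

Gauge/gravity duality \cite{Maldacena,IMSY} gives its simplest predictions at infinite coupling, whereas simulations run at finite coupling. A controlled comparison needs the $\alpha'$ corrections. For the BFSS matrix model \cite{BFSS} the first of these is of order $\alpha'^3$, and it was computed only recently \cite{HILW}. Fundamental matter is described by probe branes \cite{KK,MMT}, whose action is corrected already at order $\alpha'^2$. This paper determines that correction for the Berkooz--Douglas (BD) model \cite{BD}, which is dual to the D0/D4 system.

Filev and O'Connor \cite{FO} measured the condensate of the BD model on the lattice. Their data follow the Dirac--Born--Infeld (DBI) curve in the deconfined phase and leave it in the confined phase. They proposed that the $\alpha'$ corrections to the free energy of black hole embeddings depend weakly on the mass, and so largely drop out of the condensate. The mass susceptibility was later found to agree with the DBI value as well \cite{AFKO2}, and the high temperature expansion was developed in ref.~\cite{AFKO1}. Ref.~\cite{AFKO2} lists the leading $\alpha'$ correction, and the reason for its apparent suppression, as open problems. To our knowledge the DBI result has remained the best holographic prediction.

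The difficulty is that the curvature-squared action of Bachas, Bain and Green \cite{BBG} assumes constant dilaton and Ramond--Ramond (RR) fields. In the D0--brane background their gradients are as important as the curvature, and they are needed to quartic order. Ref.~\cite{BBG} also showed that the curvature terms arise from one loop on a wrapped M5--brane. This idea has recently been developed for D3--brane couplings \cite{CKSS,D3}. We combine it with the supertrace method that Herderschee, Ivo, Lin and Wang \cite{HILW} used for the bulk action, following ref.~\cite{GGV}. As in those works, we assume that the term of string tree-level order found at large M-theory radius equals the corresponding term at weak string coupling.

In section 2 we recall the D0/D4 set-up and lift it to eleven dimensions. Section 3 derives the four-derivative action and checks it against disk-level results and an exact partition function. A reader interested only in the thermodynamics can take equations (\ref{action}) and (\ref{L4}) and proceed to section 4.

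Section 4 contains our main result, equations (\ref{Lpoly})--(\ref{F1}), which give the $\tilde T^{14/5}$ term of the flavour free energy in both phases. In particular, the mass susceptibility becomes
\begin{equation}
\chi=N_fN\lambda^{-1/3}\left(1.136\,\tilde T^{4/5}+0.173\,\tilde T^{2}+\dots\right).
\end{equation}
We use the standard holographic dictionary. Section \ref{sec:bdy} describes one possible finite modification of it, which would add a different power of $\tilde T$ and leave our coefficients unchanged.

In section 5 we turn to the matrix model. We show that the large mass condensate is fixed by the BFSS internal energy. This gives an analytic test of the duality in the confined phase, where the comparison of ref.~\cite{FO} did not succeed.

\section{Holographic set-up}

\subsection{D0--brane background and its lift}

The near horizon geometry of $N$ black D0--branes is
\begin{equation}
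ds^2=-H^{-1/2}f\,dt^2+H^{1/2}\left(\frac{du^2}{f}+u^2d\Omega_8^2\right),\qquad e^\Phi=H^{3/4},\qquad C_t=H^{-1},
\end{equation}
where $H=(L/u)^7$, $f=1-(u_0/u)^7$, $L^7=240\pi^5\alpha'^5\lambda$ and $\lambda=g^2N$. We trade the horizon radius for the energy scale
\begin{equation}
\mu\equiv\frac{u_0}{2\pi\alpha'}=\left(\frac{120\pi^2}{49}\right)^{1/5}\tilde T^{2/5}\lambda^{1/3}.
\end{equation}
The energy above extremality \cite{IMSY} is then
\begin{equation}\label{energy}
E=\frac{3}{35}\,\frac{N^2\mu^7}{\lambda^2}=7.41\,N^2\lambda^{1/3}\,\tilde T^{14/5}.
\end{equation}

Let $y$ parametrise the M-theory circle, of radius $R_y=g_s\alpha'^{1/2}$. Set $b^2=(u_0/L)^7$, $t'=y/b$ and $z=bt+y/b$. The eleven-dimensional metric is
\begin{equation}\label{lift}
e^{-2\Phi/3}ds^2+e^{4\Phi/3}(dy+C_tdt)^2=dz^2-f\,dt'^2+\frac{du^2}{f}+u^2d\Omega_8^2 .
\end{equation}
Locally this is a line times the ten-dimensional Schwarzschild metric. The circle is generated by the Killing vector
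\begin{equation}\label{xi}
\xi=\partial_y=b^{-1}(\partial_z+\partial_{t'}),\qquad |\xi|^2=H .
\end{equation}

\subsection{Probe D4--branes}

From now on we measure $u$ in units of $u_0$ and write $x=u^{-7}=1-f$. With $d\Omega_8^2=d\theta^2+\cos^2\theta\,d\Omega_3^2+\sin^2\theta\,d\Omega_4^2$, the $N_f\ll N$ probes wrap the $S^3$ and follow a curve $\theta(u)$. Their DBI free energy is \cite{MMT,FO}
\begin{equation}\label{F0}
F=\frac{N_fN\mu^4}{2\lambda}\,\cF_0(\tilde m),\qquad
\cF_0=\int du\,u^3\cos^3\theta\,\sqrt{1+u^2f\theta'^2},
\end{equation}
subtracted so that it vanishes for infinitely heavy flavours. At large $u$ one has $\sin\theta=\tilde m/u+\tilde c/u^3+\dots$. The bare mass is $m_q=\mu\tilde m$, the condensate is $\langle\cO_m\rangle=\partial F/\partial m_q$, and $\cF_0'=-2\tilde c$. Black hole embeddings reach the horizon and describe the deconfined phase. Minkowski embeddings close above it and describe the confined phase.

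At small mass the equation of motion is $(u^5f\theta')'+3u^3\theta=0$. Its regular solution is
\begin{equation}\label{linear}
\theta=\theta_0\,x^{1/7}\,{}_2F_1\left(\tfrac17,\tfrac47;1;f\right),\qquad
\frac{\tilde m}{\theta_0}=\frac{\Gamma(\frac27)}{\Gamma(\frac37)\Gamma(\frac67)},\qquad
\frac{\tilde c}{\theta_0}=\frac{\Gamma(-\frac27)}{\Gamma(\frac17)\Gamma(\frac47)} .
\end{equation}
This gives, in agreement with ref.~\cite{AFKO2},
\begin{equation}\label{F0small}
\cF_0=-\tfrac14+0.3177\,\tilde m^2+O(\tilde m^4).
\end{equation}
At large mass the brane is nearly flat, with $u^2=\rho^2+\tilde m^2$ and $\rho=u\cos\theta$. We will use
\begin{equation}\label{flatint}
\int_0^\infty\frac{\rho^3d\rho}{u^n}=\frac{2\,\tilde m^{4-n}}{(n-2)(n-4)} .
\end{equation}
Expanding (\ref{F0}) to first order in $x$ yields
\begin{equation}\label{F0large}
\cF_0\simeq-\frac12\int_0^\infty\rho^3d\rho\,\frac{\tilde m^2}{u^9}=-\frac{1}{35\,\tilde m^3}.
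\end{equation}

\section{The D4--brane action at order $\alpha'^2$}

The disk-level four-derivative couplings are proportional to $T_4\alpha'^2=1/((2\pi)^4R_y)$. This is independent of the eleven-dimensional Planck length and is not extensive in $R_y$. In M-theory such a term is the one-loop Casimir energy of the fields on the wrapped M5--brane \cite{BBG}. We compute it for one brane. At disk level, $N_f$ coincident branes give $N_f$ times the result.

\subsection{One-loop determinant}

Consider an M5--brane on an extremal surface in a Ricci-flat background, with no four-form flux and no worldvolume flux. We use $\alpha,\beta,\dots$ for tangent indices and $a,b,\dots$ for normal indices. The symbols $R_{\alpha\beta\gamma\delta}$, $R^\perp_{\alpha\beta ab}$ and $K_{a\alpha\beta}$ denote the intrinsic curvature, the normal curvature and the second fundamental form.

The quadratic fluctuations of the M5--brane action \cite{M5} form a free $(2,0)$ tensor multiplet. Each kinetic operator can be written as $-\nabla^2-\cE$:
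\begin{itemize}
\item The five scalars are sections of the normal bundle ${\cal N}$. The second variation of the volume gives $\cE_{ab}=\bar R_{ab}\equiv R^{(11)}_{\alpha a\alpha b}+K_{a\alpha\beta}K_b{}^{\alpha\beta}$. Ricci-flatness and the Gauss equation imply $\bar R_{aa}=-R$.
\item The chiral two-form contributes half of the parity-even effective action of an ordinary two-form gauge field \cite{chiral}. With its ghosts, the latter involves Hodge Laplacians on $\Lambda^2$, $\Lambda^1$ and $\Lambda^0$ with weights $1$, $-2$ and $3$.
\item For the fermions we square the Dirac operator on the $32$-dimensional bundle ${\cal S}$ of tangent Dirac spinors times normal spinors. Then $\cE=-\frac14R+\frac18\gamma^{\alpha\beta}\gamma^{ab}R^\perp_{\alpha\beta ab}$.
\end{itemize}
Parity-odd terms vanish on our embeddings, which are invariant under a reflection of the $S^3$. The effective action is thus $\frac12\log\det(-\nabla^2-\cE)$, summed over bundles with the weights
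\begin{equation}
\Str=\tr_{\cal N}+\tfrac12\tr_{\Lambda^2}-\tr_{\Lambda^1}+\tfrac32\tr_{\Lambda^0}-\tfrac14\tr_{\cal S}.
\end{equation}

Let the brane wrap the orbits of $\xi$, with all fields periodic. The local length of the circle is $\ell=2\pi R_y|\xi|$. The tensor $\omega=\nabla\xi/|\xi|$ has a tangent and a normal block, which together define an element of $so(6)\oplus so(5)$. We write $\hat\omega$ for its action on the fields. In type IIA language $\omega$ contains the dilaton gradient and the RR field strength.

The heat kernel is a sum over the number $w$ of windings around the circle. The term $w=0$ is extensive in $R_y$ and does not contribute at disk order. For $w\neq0$ and small $\ell$, the diagonal of the kernel is a Gaussian in $w\ell$ times a local derivative expansion. The matrices in this expansion are $\cE$, $\hat\omega$, the bundle curvature and their covariant derivatives. Their coefficients are the same for all bundles.

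We now adapt the counting argument of ref.~\cite{HILW}. Give degree one to a generator of $so(6)\oplus so(5)$ and degree two to $\cE$. In appendix A we show that every product of degree less than four has zero supertrace. The matrices $\cE$ and $\hat\omega$ carry as many derivatives as their degree. Every other ingredient carries more. So there are no terms with fewer than four derivatives, and the four-derivative terms are built from undifferentiated $\cE$ and $\hat\omega$ alone. Their coefficients can be found by treating both as constant:
\begin{equation}
\Gamma_4=-\frac12\int d^6x\sqrt g\sum_{w\ne0}\int_0^\infty\frac{d\tau}{\tau}\,\frac{e^{-w^2\ell^2/4\tau}}{(4\pi\tau)^3}\,
\Str\left[e^{\tau\cE}e^{w\ell\hat\omega}\right]_{\text{degree }4}.
\end{equation}
The supertrace is that of $\frac12\tau^2\cE^2+\frac12\tau(w\ell)^2\cE\hat\omega^2+\frac1{24}(w\ell)^4\hat\omega^4$, so there is no ordering ambiguity. The proper time integral of $\tau^j$ is $(4\pi)^{-3}\Gamma(3-j)(4/w^2\ell^2)^{3-j}$. Using $\sum_{w\neq0}w^{-2}=\pi^2/3$ we obtain
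\begin{equation}\label{Gamma4}
\Gamma_4=-\frac1{384\pi}\int d^6x\sqrt g\;\frac{\cL_4}{\ell^2},\qquad
\cL_4=\Str\left(2\cE^2+8\,\cE\hat\omega^2+\tfrac{16}3\hat\omega^4\right).
\end{equation}
Adding the classical term, with tension $T_5=1/((2\pi)^5R_y^2\alpha'^2)$, gives
\begin{equation}\label{action}
S^E=N_fT_5\int d^6x\sqrt g\left[1-\frac{\pi^2\alpha'^2}{48\,|\xi|^2}\,\cL_4\right].
\end{equation}

We need only the case in which $\omega$ acts in a single tangent plane $(12)$ and trivially on the normal bundle. Let $\nu^2=\frac12\omega_{\alpha\beta}\omega^{\alpha\beta}$, and let ${\cal K}_{ij}$ be the sectional curvatures in an adapted orthonormal frame. The traces in appendix A give
\begin{align}\label{L4}
\cL_4={}&R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}-2R_{\alpha\beta}R^{\alpha\beta}-R^\perp_{\alpha\beta ab}R^{\perp\,\alpha\beta ab}+2\bar R_{ab}\bar R^{ab}\nonumber\\
&+8\nu^2\Big({\cal K}_{12}+\sum_{3\le i<j\le6}{\cal K}_{ij}\Big)+8\nu^4 .
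\end{align}
This is a local scalar and can be evaluated in Lorentzian signature, where $\nu^2<0$ for a boost.

\subsection{Checks of the action}

First take a circle of constant size with no RR field. The second line of (\ref{L4}) vanishes, and (\ref{action}) becomes equation (2.14) of ref.~\cite{BBG}, which was extracted from disk amplitudes. All four structures agree, as do the overall sign and the factor $\pi^2\alpha'^2/48$.

Next let the dilaton vary. At quadratic order in the fields, the disk couplings follow from adding $\nabla\nabla\Phi$ to the tangent Ricci tensor and to $\bar R_{ab}$ \cite{JG}. The tensor multiplet is Weyl invariant, so we may evaluate (\ref{L4}) on $ds_5^2+e^{2\Phi}dy^2$, with $ds_5^2$ the induced string frame metric. The traceless part of $\bar R_{ab}$ is the same in both descriptions. The remaining dilaton terms are, up to total derivatives,
\begin{align*}
&2R_5\Box\Phi+\tfrac25(R_5-2\Box\Phi)^2&&\text{from (\ref{L4})},\\
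&-2R_5\Box\Phi-2(\Box\Phi)^2+\tfrac25(R_5+3\Box\Phi)^2&&\text{from ref.~\cite{JG} and the bulk equations}.
\end{align*}
These expressions are equal.

Finally we test the evaluation of the second line of (\ref{L4}). Place the conformally coupled multiplet on $\mathbb R\times S^5$, and identify points under a translation by $\beta$ combined with a rotation by $\varphi=\beta\Omega$ in one plane. This circle has nonzero Kaluza--Klein flux. Counting local operators with $(-1)^F$ gives the one-particle partition function
\begin{equation}
Z_1=\frac{5(Q^2-Q^4)+\chi_{10}Q^3-\chi_{15}Q^4+\chi_6Q^5-Q^6-4\chi_4(Q^{5/2}-Q^{7/2})}{(1-Q)^4(1-2Q\cos\varphi+Q^2)},
\end{equation}
where $Q=e^{-\beta}$, $\chi_4=4\cos\frac\varphi2$, $\chi_6=4+2\cos\varphi$, $\chi_{10}=4+6\cos\varphi$ and $\chi_{15}=7+8\cos\varphi$. At small $\beta$ one finds $Z_1=(5+\Omega^2)/(8\beta)+O(1)$, and therefore
\begin{equation}\label{exactZ}
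\log Z=\sum_{n\ge1}\frac{Z_1(n\beta)}{n}\simeq\frac{\pi^2(5+\Omega^2)}{48\,\beta}.
\end{equation}
To compare with (\ref{Gamma4}), let $\zeta\in[0,1]$ be the squared radius in the rotation plane and set $\Delta=1+\Omega^2\zeta$. Then $\ell^2=\beta^2\Delta$, $\nu^2=\Omega^2(1-\zeta)/\Delta$ and $\cL_4=40+32\nu^2+8\nu^4$. The measure on $S^5$ is $2\pi^3(1-\zeta)d\zeta$, so
\begin{equation}
-\Gamma_4=-\frac{\pi^2}{384\beta}\int_0^1d\zeta\,\frac{d}{d\zeta}\left[\frac{40(1-\zeta)^2}{\Delta}+\frac{8\Omega^2(1-\zeta)^3}{\Delta^2}\right]=\frac{\pi^2(5+\Omega^2)}{48\,\beta}.
\end{equation}
This agrees with (\ref{exactZ}) for every $\Omega$.

\section{The corrected condensate}

\subsection{Arbitrary bare mass}

The background is uncorrected at order $\alpha'^2$, and the DBI action is stationary at fixed $m_q$ and $T$. The first correction to the free energy is therefore the second term of (\ref{action}), evaluated on the DBI embedding.

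Define the angle $\psi$ between the brane and the radial direction by $\tan\psi=u\sqrt f\,\theta'$, and introduce
\begin{equation}\label{defs}
k=\frac{x}{u^2},\qquad \sigma=k\sin^2\psi,\qquad p=-\frac{7x\sin\psi}{2u\sqrt f},\qquad q=-\frac{\sqrt f\sin\psi+\tan\theta\cos\psi}{u}.
\end{equation}
The unit normal in the $(u,\theta)$ plane is $n=-\sin\psi\,e_u+\cos\psi\,e_\theta$. The principal curvatures are $p=n(\log\sqrt f)$ along $t'$ and $q=n(\log(u\cos\theta))$ along the $S^3$. By the equation of motion, the one along the curve is $-p-3q$.

The Schwarzschild factor of (\ref{lift}) has sectional curvature $28k$ in the $(t',u)$ plane, $-\frac72k$ in planes with one angular direction, and $k$ in purely angular planes. The Gauss equation gives the sectional curvatures of the M5--brane:
\begin{equation}
\begin{aligned}
A&=28k-\tfrac{63}2\sigma-p^2-3pq&&(t',\text{curve}),&\qquad B&=-\tfrac72k+pq&&(t',S^3),\\
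C&=-\tfrac72k+\tfrac92\sigma-pq-3q^2&&(\text{curve},S^3),&\qquad D&=k+q^2&&(S^3,S^3).
\end{aligned}
\end{equation}
The direction $z$ is flat, and so is the normal bundle. The matrix $\bar R_{ab}$ has one eigenvalue along $n$ and four equal eigenvalues along the $S^4$:
\begin{equation}
\bar R_n=2p^2+6pq+12q^2-4k+18\sigma,\qquad \bar R_s=-4k+\tfrac92\sigma .
\end{equation}
By (\ref{xi}), $\omega$ is a boost in the plane of $t'$ and the curve, and its normal block vanishes. With $s$ the arc length,
\begin{equation}
\nu^2=-\frac1x\left(\frac{d\sqrt f}{ds}\right)^2=-\frac{49}4(k-\sigma).
\end{equation}
Substituting in (\ref{L4}) we find
\begin{align}
\cL_4={}&-12\left[B^2+BC+C^2+D^2+(A+2D)(B+C)\right]+2\bar R_n^2+8\bar R_s^2\nonumber\\
&-98(k-\sigma)(A+3D)+\tfrac{2401}2(k-\sigma)^2,
\end{align}
which expands to
\begin{align}\label{Lpoly}
\cL_4={}&\tfrac{779}2k^2-551\,k\sigma+\tfrac{763}2\sigma^2-18k\,(p^2+3pq-20q^2)+2\sigma\,(50p^2+177pq+120q^2)\nonumber\\
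&+8\,(p^4+6p^3q+15p^2q^2+18pq^3+30q^4).
\end{align}
Since $|dz\wedge dt'|=|dt\wedge dy|$, the measure in (\ref{action}) reduces to the one in (\ref{F0}). Restoring units, the factor multiplying $\cL_4$ is $\pi^2\alpha'^2u_0^3u^7/(48L^7)$. We arrive at
\begin{equation}\label{main}
F=\frac{N_fN\mu^4}{2\lambda}\left[\cF_0+\epsilon\,\cF_1\right],\qquad
\langle\cO_m\rangle=\frac{N_fN\mu^3}{2\lambda}\left[-2\tilde c+\epsilon\,\cF_1'\right],
\end{equation}
where
\begin{equation}\label{F1}
\epsilon=\frac{\mu^3}{1440\,\lambda}=4.695\times10^{-3}\,\tilde T^{6/5},\qquad
\cF_1(\tilde m)=-\int du\,u^{10}\cos^3\theta\,\sqrt{1+u^2f\theta'^2}\;\cL_4 .
\end{equation}

The quantities (\ref{defs}) are finite at the horizon of a black hole embedding and at the tip of a Minkowski embedding. At large $u$ we have $k,p=O(u^{-9})$, $\sigma=O(u^{-11})$ and $q=O(u^{-4})$. The integrand thus falls at least as fast as $u^{-6}$, and no subtraction is needed. The derivative expansion applies away from the conical critical embedding, which the first order transition bypasses \cite{MMT}.

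\subsection{Deconfined phase}

At zero mass $\sigma=p=q=0$ and $\cF_1=-\frac{779}2\int_1^\infty u^{-8}du=-\frac{779}{14}$. Hence
\begin{align}\label{Fzero}
F\big|_{m_q=0}&=-N_fN\left[\frac{\mu^4}{8\lambda}+\frac{779}{40320}\,\frac{\mu^7}{\lambda^2}\right]\nonumber\\
&=-N_fN\lambda^{1/3}\left[1.598\,\tilde T^{8/5}+1.670\,\tilde T^{14/5}\right].
\end{align}
The terms containing $\omega$ are essential here. The first line of (\ref{L4}) alone would give $2227k^2$ in place of $\frac{779}2k^2$.

The term of order $\tilde m^2$ is evaluated in appendix B. In terms of
\begin{equation}\label{Pn}
P_n=\frac17\int_0^1dx\,x^{n-5/7}\;{}_2F_1\left(\tfrac17,\tfrac47;1;1-x\right)^2
\end{equation}
the result is
\begin{equation}\label{F1small}
\cF_1=-\frac{779}{14}+\gamma\,\tilde m^2+O(\tilde m^4),\qquad
\gamma=\frac{\Gamma(\frac37)^2\Gamma(\frac67)^2}{\Gamma(\frac27)^2}\left(\frac{30393}{32}P_1-\frac{567}4P_0\right)=10.32 .
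\end{equation}
The susceptibility $\chi=\partial^2F/\partial m_q^2$ at $m_q=0$ is then
\begin{equation}\label{chi}
\frac{\lambda^{1/3}\chi}{N_fN}=1.136\,\tilde T^{4/5}+\frac{\pi^2\gamma}{588}\,\tilde T^2=1.136\,\tilde T^{4/5}\left(1+0.152\,\tilde T^{6/5}\right).
\end{equation}

We can now assess the cancellation proposed in ref.~\cite{FO}. Equations (\ref{F0small}) and (\ref{F1small}) give
\begin{equation}
\frac{\cF_0(\tilde m)}{\cF_0(0)}=1-1.271\,\tilde m^2+\dots,\qquad \frac{\cF_1(\tilde m)}{\cF_1(0)}=1-0.185\,\tilde m^2+\dots .
\end{equation}
Near zero mass the correction does vary more slowly than the leading term, by a factor close to seven. It is not constant, however, and it increases the condensate.

\subsection{Confined phase}

At large mass $\sin^2\psi\simeq\tilde m^2/u^2$, while $p^2/k$ and $q^2/k$ are of order $\tilde m^{-7}$ in the region $u\sim\tilde m$ that dominates the integral. Only the first three terms of (\ref{Lpoly}) contribute at leading order. Equation (\ref{flatint}) gives
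\begin{equation}\label{F1large}
\cF_1\simeq-\left(\frac{779}{63}-\frac{1102}{99}+\frac{763}{143}\right)\frac1{\tilde m^7}=-\frac{6576}{1001\,\tilde m^7}.
\end{equation}
Keeping the leading large $\tilde m$ term at each order in $\alpha'$, we obtain
\begin{equation}\label{tail}
\langle\cO_m\rangle\simeq N_fN\left[\frac3{70}\frac{\mu^7}{\lambda m_q^4}+\frac{137}{8580}\frac{\mu^{14}}{\lambda^2m_q^8}\right]
=\frac{3N_fN\mu^7}{70\,\lambda m_q^4}\left[1+2.52\,\frac{\tilde T^{6/5}}{\tilde m^4}\right].
\end{equation}
The relative correction in (\ref{tail}) exceeds the one in (\ref{chi}) for $\tilde m\lesssim2$, in line with the expectation of ref.~\cite{FO}. For heavier flavours it decays, even though the brane then sits where the string frame curvature is larger. The reason is that $\cL_4$ has no term linear in the blackening factor $x$.

\subsection{Boundary terms}\label{sec:bdy}

Supergravity fails at radii corresponding to energies above $\lambda^{1/3}$. At low temperature that region can act through a finite local boundary action. Such an action is a series in the mass vector $m^a$, the condensate $\cO^a$ and the energy $E$. At fixed $\tilde m$ these scale as $\tilde T^{2/5}$, $\tilde T^{6/5}$ and $\tilde T^{14/5}$. Through order $\tilde T^{14/5}$, the $SO(5)$ symmetry allows functions of $m^2$ alone and the four terms
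\begin{equation}\label{bdyterms}
m\cdot\cO,\qquad m^2\,m\cdot\cO,\qquad E,\qquad \cO\cdot\cO .
\end{equation}
Functions of $m^2$ are excluded because the supersymmetric vacuum has zero energy.

The first three terms in (\ref{bdyterms}) would also affect D0--branes moving rigidly with small velocity $v$ at $T=0$. In that case $E\propto v^2$ and $\cO\propto v^2/m_q^4$, so they would add $v^2/m_q^3$, $v^2/m_q$ and $v^2$ to the Lagrangian. The flavour contribution to this Lagrangian is one-loop exact and equals $N_fNv^2/(4m_q^3)$ \cite{DKPS,DE}. The DBI action already gives this value, so all three terms are absent. In particular there is no freedom to add a constant to $\cF_1$.

The last term, $\delta F=\kappa\lambda^{1/3}\langle\cO_m\rangle^2/(N_fN)$, is a double-trace deformation of the standard dictionary. No divergence in (\ref{F1}) calls for it. We expect $\kappa=0$, because its supersymmetric completion would deform the Higgs branch metric, which is not renormalised \cite{ABKSS}. We have not proved this. A nonzero $\kappa$ would add a $\tilde T^{12/5}$ term to $F$ at nonzero mass and a $\tilde T^{8/5}$ term to $\chi$. Its second order effect on $F$ is of order $\tilde T^{16/5}$. The $\tilde T^{14/5}$ term of $F$ and the $\tilde T^2$ term of $\chi$ are thus independent of $\kappa$.

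\section{Comparison with the matrix model}

\subsection{Heavy flavours}

The BD model has eight supercharges. It consists of a vector multiplet, an adjoint hypermultiplet and $N_f$ fundamental hypermultiplets, and the first two make up the BFSS model. If the auxiliary fields are kept, the fundamentals couple only to the vector multiplet and appear quadratically. For $m_q\gg\lambda^{1/3},T$ we can integrate them out. As usual, thermal quantities refer to the metastable black hole phase at large $N$.

Combine the gauge field and the five scalars $X^a-m^a$ into a six-dimensional connection with field strength $F_{MN}$. Each flavour has two complex scalars and one four-component fermion, so
\begin{equation}
\delta S=N_f\left[2\Tr\log(-D^2)-\tfrac12\Tr\log\left(-D^2-\tfrac i2\gamma^{MN}F_{MN}\right)\right].
\end{equation}
The terms without the spin coupling cancel, up to thermal effects of order $e^{-m_q/T}$. The spinor trace of $(\frac i2\gamma^{MN}F_{MN})^2$ is $2F_{MN}F_{MN}$. The leading term is therefore
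\begin{equation}
\delta S=\frac{N_f}2\int_0^\infty\frac{\tau\,d\tau}{\sqrt{4\pi\tau}}\,e^{-\tau m_q^2}\int dt\,\Tr F_{MN}F_{MN}=\frac{N_f}{2m_q^3}\int dt\,\frac14\Tr F_{MN}F_{MN}.
\end{equation}
This is the non-abelian form of the one-loop metric of ref.~\cite{DKPS}. Supersymmetry completes it to the full vector multiplet action. The normalisation of the adjoint hypermultiplet can be changed by rescaling its fields. The effective theory is thus the BFSS model again, with
\begin{equation}
\frac1{\lambda_{\rm eff}}=\frac1\lambda+\frac{N_f}{2Nm_q^3}.
\end{equation}
The operators at order $m_q^{-4}$ are odd in $m^a$ and have no expectation value. Higher loops are suppressed by $\lambda/m_q^3$.

By dimensional analysis $F_{\rm BFSS}/T$ depends on $\lambda$ and $T$ only through $\lambda/T^3$. Hence $E=3\lambda\,\partial_\lambda F_{\rm BFSS}$, and the shift of the coupling gives
\begin{equation}\label{exacttail}
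F=-\frac{N_f\lambda\,E(T)}{6Nm_q^3}+O(m_q^{-5}),\qquad
\langle\cO_m\rangle=\frac{N_f\lambda\,E(T)}{2Nm_q^4}+O(m_q^{-6}).
\end{equation}
Here $E(T)$ is the exact BFSS energy. The derivation does not use holography and holds at any $\tilde T$.

The two sides of the duality can now be compared. The probe result (\ref{tail}) and the black hole energy (\ref{energy}) give
\begin{equation}
\frac{N\,m_q^4\langle\cO_m\rangle}{N_f\lambda\,E}\longrightarrow\frac{3}{70}\cdot\frac{35}{3}=\frac12 ,
\end{equation}
which is the matrix model value in (\ref{exacttail}). The probe calculation applies for $\mu\ll m_q\ll\lambda^{1/3}$, so the same coefficient appears on both sides of $m_q\sim\lambda^{1/3}$. This is what the non-renormalisation of the metric \cite{DE} suggests. It also matches the absence of a term linear in $E$ in (\ref{F1large}).

Equation (\ref{exacttail}) converts any correction to $E$ into a correction to the tail of the condensate. Ref.~\cite{HILW} found $E/(N^2\lambda^{1/3})=7.41\,\tilde T^{14/5}-12.375\,\tilde T^{23/5}+\dots$. Through order $\alpha'^3$ we therefore have
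\begin{equation}
\lim_{m_q\to\infty}\frac{m_q^4\langle\cO_m\rangle}{N_fN\lambda^{4/3}}=3.70\,\tilde T^{14/5}-6.19\,\tilde T^{23/5}+\dots .
\end{equation}

\subsection{Existing lattice data}

For $N=10$, $N_f=1$ and $\tilde T=1$, a linear continuum extrapolation in ref.~\cite{AFKO2} gives $\lambda^{1/3}\chi=11.26\pm0.29$. The DBI value is $11.36$, and the two terms of (\ref{chi}) give $13.1$. Truncating at order $\alpha'^2$ thus makes the agreement worse at this temperature. The truncation is not controlled there, since the $\alpha'^3$ term of the BFSS energy already exceeds the leading term. Our result implies that the close agreement with DBI at $\tilde T=1$ relies on a compensation between the $15\%$ correction found here and further contributions. A test of the coefficient in (\ref{chi}) requires lower temperatures.

\section{Conclusion}

We have extended the holographic equation of state of the BD model to order $\alpha'^2$, for all bare masses. The correction is of relative order $\tilde T^{6/5}$, so at low temperature it is more important than the correction to the D0--brane background. Near zero mass its relative effect on the condensate is about seven times smaller than on the free energy, which gives quantitative content to the proposal of ref.~\cite{FO}. At large mass the correction decays, and the matrix model reproduces the remaining DBI tail exactly.

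The derivation of the action assumes that the $1/g_s$ term can be continued from M-theory to weak string coupling. We checked this against the known curvature and dilaton couplings. A comparison of the quartic RR terms with the D3--brane action of ref.~\cite{D3} would be a further check. It also remains to prove that $\kappa=0$.

Evaluating (\ref{F1}) on numerical embeddings would give the corrected curve at intermediate masses and the shift of the meson melting transition. Equation (\ref{exacttail}) may be the easiest prediction to test on the lattice, since it relates two observables that have already been measured and does not require low temperature.

\appendix
\section{Supertraces}

The table lists the traces for $\omega$ acting in the tangent plane $(12)$.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c|c}
bundle&weight&$\tr1$&$\tr\cE$&$\tr\hat\omega^2/\nu^2$&$\tr\cE^2$&$\tr\cE\hat\omega^2/\nu^2$&$\tr\hat\omega^4/\nu^4$\\\hline
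${\cal N}$&$1$&$5$&$-R$&$0$&$\bar R_{ab}\bar R^{ab}$&$0$&$0$\\
$\Lambda^2$&$1/2$&$15$&$-4R$&$-8$&${\rm Riem}^2+R^2$&$2R+4{\cal K}_{12}$&$8$\\
$\Lambda^1$&$-1$&$6$&$-R$&$-2$&${\rm Ric}^2$&$R_{11}+R_{22}$&$2$\\
$\Lambda^0$&$3/2$&$1$&$0$&$0$&$0$&$0$&$0$\\
${\cal S}$&$-1/4$&$32$&$-8R$&$-8$&$2R^2+2(R^\perp)^2$&$2R$&$2$
\end{tabular}
\end{center}
On one-forms $\cE=-{\rm Ric}$. On two-forms
\begin{equation}
(\cE\phi)_{\alpha\beta}=R_{\alpha\beta}{}^{\gamma\delta}\phi_{\gamma\delta}-R_\alpha{}^\gamma\phi_{\gamma\beta}-R_\beta{}^\gamma\phi_{\alpha\gamma},
\end{equation}
whose diagonal entry on $e^i\wedge e^j$ is $2{\cal K}_{ij}-R_{ii}-R_{jj}$. The matrix $\hat\omega^2$ equals $-\nu^2$ on the eight two-forms with exactly one index in $\{1,2\}$, and vanishes on the others. On spinors it equals $-\nu^2/4$.

The table shows that $\Str1=\Str\cE=0$ and that the quadratic supertrace vanishes on $so(6)$. For a normal rotation by unit angle the quadratic supertrace is $-2+\frac14\cdot8=0$, so it vanishes on $so(5)$ too. Mixed quadratic traces vanish because the generators are traceless.

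All the representations are self-conjugate, so the symmetrised trace of three generators is zero. The other orderings reduce to quadratic traces by the commutation relations. Finally, the trace of $\cE$ times one generator vanishes. On tensors $\cE$ is symmetric and the generator is antisymmetric. On spinors each term contains a single $\gamma^{\alpha\beta}$ or a single $\gamma^{ab}$. The same statements hold for covariant derivatives of $\cE$. All supertraces of degree less than four therefore vanish.

At degree four the table gives
\begin{align}
\Str\cE^2&=\tfrac12{\rm Riem}^2-{\rm Ric}^2-\tfrac12(R^\perp)^2+\bar R_{ab}\bar R^{ab},\qquad \Str\hat\omega^4=\tfrac32\nu^4,\nonumber\\
\Str\cE\hat\omega^2&=\nu^2\left(\tfrac12R+2{\cal K}_{12}-R_{11}-R_{22}\right)=\nu^2\Big({\cal K}_{12}+\sum_{3\le i<j\le6}{\cal K}_{ij}\Big).
\end{align}
Inserting these in (\ref{Gamma4}) yields (\ref{L4}).

\section{The small mass integral}

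Let a dot denote the derivative with respect to $\eta=\log u$. To the order needed,
\begin{equation}
\sigma=kf\dot\theta^2,\qquad p=-\frac{7x\dot\theta}{2u},\qquad q=-\frac{f\dot\theta+\theta}{u},
\end{equation}
and the measure in (\ref{F1}) supplies a factor $1-\frac32\theta^2+\frac12f\dot\theta^2$. Thus $\cF_1=-\frac{779}{14}-\int_0^\infty J\,d\eta$, where
\begin{equation}
J=\left(360f^2-\tfrac{2181}4xf-\tfrac{441}2x^2\right)\dot\theta^2+(720f-189x)\,\theta\dot\theta+\left(360-\tfrac{2337}4x\right)\theta^2 .
\end{equation}
Since $J$ is quadratic we set $\theta_0=1$. Then $P_n=\int_0^\infty x^n\theta^2d\eta$ coincides with (\ref{Pn}).

With $h=f\dot\theta$, the equation of motion reads $\dot h=-4h-3\theta$. It implies
\begin{align}
\partial_\eta(\theta h)&=f\dot\theta^2-4f\theta\dot\theta-3\theta^2,\nonumber\\
\partial_\eta(h^2)&=-8f^2\dot\theta^2-6f\theta\dot\theta,\label{ids}\\
\partial_\eta(f\dot\theta^2)&=-(7+f)\dot\theta^2-6\theta\dot\theta .\nonumber
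\end{align}
The three differentiated quantities vanish at both ends of the range. Integrating these identities, together with $\partial_\eta(\theta^2)$ and $\partial_\eta(x\theta^2)$, we obtain
\begin{gather}
\int\theta\dot\theta=-\frac12,\qquad \int f\theta\dot\theta=-\frac72P_1,\qquad \int f^2\dot\theta^2=\frac{21}8P_1,\nonumber\\
\int f\dot\theta^2=3P_0-14P_1,\qquad \int\dot\theta^2=\frac{3-3P_0+14P_1}7 .
\end{gather}
After writing $x=1-f$ in $J$, the constant terms cancel and
\begin{equation}\label{Jint}
-\int_0^\infty J\,d\eta=\frac{30393}{32}P_1-\frac{567}4P_0 .
\end{equation}
Expressing $\theta_0$ through $\tilde m$ by (\ref{linear}) gives (\ref{F1small}).

To evaluate the two constants, define $Y_n=\int x^n\theta h\,d\eta$ and $G_n=\int x^nf\dot\theta^2d\eta$. Integration by parts and the first two identities of (\ref{ids}), weighted by $x^n$, give
\begin{gather}
Y_n=\tfrac72\left[nP_n-(n+1)P_{n+1}\right],\qquad G_n=(7n+4)Y_n+3P_n,\nonumber\\
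(7n+8)(G_n-G_{n+1})=-6Y_n .
\end{gather}
Eliminating $Y_n$ and $G_n$ leaves
\begin{align}
(7n+2)(7n+4)(7n+6)P_n={}&(14n+15)(49n^2+105n+62)P_{n+1}\nonumber\\
&-(7n+8)(7n+11)(7n+14)P_{n+2}.
\end{align}
Expanding the hypergeometric function in (\ref{Pn}) gives a series of Euler beta functions,
\begin{equation}
P_n=\frac17\sum_{i,j\ge0}a_ia_j\,{\rm B}\left(n+\tfrac27,\,i+j+1\right),\qquad a_i=\frac{(\frac17)_i(\frac47)_i}{(i!)^2},
\end{equation}
which converges quickly for $n=5$ and $n=6$. The terms with $i+j\le10$ contribute $1.030689$ to $37P_5$ and $1.025843$ to $44P_6$. The remainders are about $5\times10^{-6}$ and $2\times10^{-6}$, and they affect (\ref{Jint}) only in the third decimal place. The recursion then yields $P_2=0.06687$, $P_1=0.12452$ and $P_0=0.6962$, so (\ref{Jint}) equals $19.58$. Dividing by $(\tilde m/\theta_0)^2=1.8974$ gives $\gamma=10.32$.

\end{document}
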